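# Hölder continuous displacements under mixed boundary conditions, and global solutions of the Cahn–Hilliard–Biot system near energy minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the operator of anisotropic linear elasticity with continuous moduli is an isomorphism from $W^{1,q}_{\Gamma_D}$ onto $W^{-1,q}_{\Gamma_D}$ for some $q>3$ on every three-dimensional $C^1$-domain whose clamped and free boundary parts meet along Lipschitz curves. The same holds on creased Lipschitz domains. In particular, displacements are Hölder continuous. The exponent is optimal, and the condition on the junction cannot be dropped. The proof rests on a Liouville theorem, obtained by diagonalizing the $J$-integrals on a space of entire solutions. We deduce that the Cahn–Hilliard–Biot system is locally well-posed under such boundary conditions, with or without visco-elasticity. In the elastic case, solutions starting near a local energy minimizer with continuous phase field exist for all times and converge to an equilibrium. These results address two questions of Abels and Haselböck.

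**Key words:** linear elasticity, mixed boundary conditions, Liouville theorem, Cahn–Hilliard equation, Biot's equations, Łojasiewicz–Simon inequality

**AMS-Classification:** 35J57, 35B65, 35B53, 35B40, 74B05, 76S05

## 1. Introduction and main results

The Cahn–Hilliard–Biot system of Storvik et al. [28] describes phase separation in a fluid-saturated elastic solid whose material parameters depend on the phase. Its chemical potential is quadratic in the strain. In three dimensions, keeping the phase field continuous therefore calls for strains in $L^q$ with $q>3$. For a body that is clamped on one part of its surface and loaded on the adjacent part, this is a delicate problem of linear elliptic theory. We solve it for a large class of geometries and apply the result to the nonlinear system.

### 1.1. The Cahn–Hilliard–Biot system

Let $\varphi$ be the phase field, $\theta$ the fluid content and $u$ the displacement, with strain $\mathcal E(u)=\frac12(\nabla u+\nabla u^T)$. The bulk energy density is
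$$F(\varphi,\mathcal E,\theta)=\tfrac1\varepsilon\psi(\varphi)+\tfrac12\mathbb C(\varphi)(\mathcal E-\mathcal T(\varphi)):(\mathcal E-\mathcal T(\varphi))+\tfrac12M(\varphi)(\theta-\alpha(\varphi)\operatorname{tr}\mathcal E)^2 .$$
Without mass sources, the system in $(0,T)\times\Omega$ reads
$$\begin{aligned}\partial_t\varphi&=\nabla\cdot(m(\varphi)\nabla\mu),&\mu&=-\varepsilon\Delta\varphi+F_{,\varphi},\\ \partial_t\theta&=\nabla\cdot(\kappa(\varphi)\nabla p),&p&=F_{,\theta},\\ -\nabla\cdot\sigma&=f,&\sigma&=F_{,\mathcal E}+\varrho\,\mathbb C_\nu(\varphi)\mathcal E(\partial_tu).\end{aligned}\tag{1.1}$$
The parameter $\varrho\in\{0,1\}$ distinguishes the elastic from the visco-elastic case. The functions $\varphi,\mu,p$ satisfy homogeneous Neumann conditions. Moreover, $u=0$ on $\Gamma_D$, and the traction is prescribed on $\Gamma_N=\partial\Omega\setminus\Gamma_D$.

Weak solutions were studied in [2, 23]. Abels and Haselböck [3] proved local well-posedness. For $\varrho=0$ they require that $\Gamma_D$ and $\Gamma_N$ do not meet. For $\varrho=1$ they *assume* that the elasticity operators are isomorphisms on $W^{1,q}_{\Gamma_D}$ for some $q>n$; this is their hypothesis (II.A5). They leave two problems open.

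1. Under which geometric conditions does (II.A5) hold if $\Gamma_D$ and $\Gamma_N$ meet and $\Omega$ is not a polyhedron [3, Remark 7.1]?
2. Do solutions that start near a local minimizer of the energy exist globally [3, Remark 1.3]? They conjecture that they do, and suggest the Łojasiewicz–Simon inequality as in [1].

### 1.2. Elasticity with mixed boundary conditions

For general geometries the isomorphism property is known for $q$ close to $2$ [13, 14]. It fails for $q\ge4$ even in smooth situations [25]. If the boundary and the junction between $\Gamma_D$ and $\Gamma_N$ are smooth and the moduli are constant, the Wiener–Hopf method gives $\frac43<q<4$ [19].

For scalar equations, $q>3$ is known for many polyhedral constellations [8]. For a junction that is merely Lipschitz, Dong and Li [9] obtain $\frac32<q<3$ in three dimensions.

For elasticity on Lipschitz domains, the pure displacement and traction problems are treated in [7, 12]. Mixed problems have been treated when the two parts meet at an angle less than $\pi$. Such domains are called *creased* [5]; see [6, 20]. This condition excludes smooth bodies.

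The translation method of Savaré [24], see also [10, 16], yields $\nabla u\in B^{1/2}_{2,\infty}$. In three dimensions this gives $\nabla u\in L^q$ only for $q<3$, and it allows discontinuous solutions that are homogeneous of degree zero. For a scalar equation such solutions are excluded by De Giorgi's theorem, which has no counterpart for systems. Khandelwal and Li [15] recently pointed to the Hölder estimate for the three-dimensional mixed Lamé problem on Lipschitz domains as an open question.

### 1.3. Main results

We call $(\Omega,\Gamma_D)$ *admissible* if it is locally $C^1$-diffeomorphic to a flat or a creased model; see Section 3. Every $C^1$-domain is admissible if the relative boundary of $\Gamma_D$ is locally a Lipschitz graph. So is a cube clamped on any nonempty union of faces. The class $\mathbb T(\lambda,\Lambda)$ of elasticity tensors is defined in Section 2.

**Theorem 1.1 (Elliptic regularity).** *Let $(\Omega,\Gamma_D)$ be admissible in $\mathbb R^n$ and let $0<\lambda\le\Lambda$. There is an exponent $q_0$, with $q_0=4$ if $n=2$ and $q_0>\frac{2n}{n-1}$ if $n\ge3$, such that the following holds. For every continuous $\mathbb C:\overline\Omega\to\mathbb T(\lambda,\Lambda)$ and every $q\in(q_0',q_0)$, the operator*
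$$W^{1,q}_{\Gamma_D}(\Omega)\to W^{-1,q}_{\Gamma_D}(\Omega),\qquad u\mapsto\Big(v\mapsto\int_\Omega\mathbb C\,\mathcal E(u):\mathcal E(v)\Big)\tag{1.2}$$
*is an isomorphism. The norm of its inverse depends on $\mathbb C$ only through $\lambda$, $\Lambda$ and a modulus of continuity.*

*In particular, $q_0>3$ if $n=3$, and solutions with data in $W^{-1,q}_{\Gamma_D}$, $q>3$, are Hölder continuous on $\overline\Omega$.*

**Theorem 1.2 (Optimality).** *There is a smooth bounded domain $\Omega\subset\mathbb R^3$ such that, for every constant $\mathbb C\in\mathbb T(\lambda,\Lambda)$:*

*(i) for each $q>3$ there is an admissible $\Gamma_D$ for which (1.2) is not surjective;*

*(ii) for each $q>2$ there is a closed, Ahlfors $2$-regular set $\Gamma_D$ for which (1.2) is not surjective.*

Thus (II.A5) does not hold for arbitrary $\Gamma_D$. For admissible $\Gamma_D$ it follows from Theorem 1.1, applied to $\mathbb C(\varphi)$ and $\mathbb C_\nu(\varphi)$ with Hölder continuous $\varphi$.

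**Corollary 1.3 (Visco-elastic case).** *Suppose that $(\Omega,\Gamma_D)$ is admissible, $n\in\{2,3\}$, and that $\mathbb C$ and $\mathbb C_\nu$ are bounded. Then (II.A5) follows from the other assumptions of [3, Theorem 1.2] for all $q\in(3,q_0)$. That local well-posedness theorem therefore holds without it.*

For $\varrho=0$ the solution class of [3] cannot be used, since in general $u\notin H^2$ and $\theta\notin H^1$ at the junction. We work with the states
$$y=(\varphi,\theta)\in\mathcal X:=W^{2,q/2}_N(\Omega)\times L^q(\Omega),\qquad q\in(3,q_0).$$
A state determines $u$, $\mu$, $p$ and the energy $E(y)$. The *dissipation* is
$$D(y)=\int_\Omega m(\varphi)|\nabla\mu|^2+\kappa(\varphi)|\nabla p|^2,$$
with $D(y)=\infty$ unless $\mu,p\in H^1(\Omega)$. The *masses* of $y$ are $\int_\Omega\varphi$ and $\int_\Omega\theta$.

**Theorem 1.4 (Elastic case).** *Let $\varrho=0$ and assume (H3)–(H5) of Section 8. For every $y_0\in\mathcal X$ with $D(y_0)<\infty$ there is $T>0$ such that (1.1) has a unique solution with $y(0)=y_0$ and*
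$$y\in C([0,T];\mathcal X)\cap H^1(0,T;H^1\times L^2),\qquad \mu,p\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N).\tag{1.3}$$
*It satisfies $u\in C([0,T];W^{1,q}_{\Gamma_D})$, conserves the masses, and obeys $\frac{d}{dt}E(y)=-D(y)$.*

**Theorem 1.5 (Global solutions).** *Assume in addition that $\psi,\mathbb C,\mathcal T,M,\alpha$ are real analytic. Let $y_*\in\mathcal X$ be a local minimizer of $E$ among states with the same masses. For all $R,\epsilon>0$ there is $\delta>0$ with the following property. If $y_0$ has the masses of $y_*$, $D(y_0)\le R$ and $\|y_0-y_*\|_{\mathcal X}<\delta$, then the solution is global and*
$$\|y(t)-y_*\|_{\mathcal X}<\epsilon\qquad\text{for all }t\ge0.$$
*Moreover, $y(t)$ converges in $\mathcal X$ to an equilibrium $y_\infty$ with $E(y_\infty)=E(y_*)$.*

**Remark 1.6.** (i) The minimizer need not be isolated or nondegenerate, and neither the loads nor the contrast between the phases need be small. Every local minimizer in the energy space whose phase field is continuous belongs to $\mathcal X$; see Section 8. We do not decide whether minimizers are always continuous, and we prove no global result for $\varrho=1$.

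(ii) The creased case of Theorem 1.1 has close antecedents in [6, 7, 12, 20]. The essentially new case is a non-smooth junction on a $C^1$ boundary. Proposition 4.1 gives the scale-invariant Hölder estimate asked for in [15] for both types of models. We make no claim for arbitrary Lipschitz domains.

The main step is to exclude entire solutions with the borderline growth $\int_{B_r}|\nabla u|^2\le Cr$. They form a finite-dimensional space, on which the $J$-integrals are symmetric bilinear forms. The eigenvectors of these forms turn out to be asymptotically translation invariant, and this contradicts the growth bound.

Two older ideas enter. Derivatives of a solution serve as weight functions for the singularities of other solutions, as in fracture mechanics [22]. For homogeneous solutions in cones and near polygonal cracks, borderline exponents were excluded by operator pencil methods in [17, 18].

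### 1.4. Structure of this paper

Section 2 collects notation and two cited theorems. Part 1 treats the elliptic problem. After the assumptions (Section 3), we derive Theorem 1.1 from a decay estimate (Section 4), which is proved in Sections 5 and 6. Section 7 contains the counterexamples. Part 2 treats (1.1) with $\varrho=0$. The assumptions are in Section 8 and the proofs of Theorems 1.4 and 1.5 in Section 9, with two auxiliary results postponed to Section 10.

## 2. Notation and preliminaries

We write $B_r=B_r(0)$, $(\nabla u)_{ij}=\partial_ju_i$, $\partial_h=h\cdot\nabla$ and $\delta_hu=u(\cdot+h)-u$.

**Function spaces.** The space $W^{1,q}_{\Gamma_D}$ consists of the vector fields in $W^{1,q}$ with zero trace on $\Gamma_D$, and $W^{-1,q}_{\Gamma_D}=(W^{1,q'}_{\Gamma_D})'$. The subscript $N$ indicates a vanishing normal derivative.

**Elasticity tensors.** The class $\mathbb T(\lambda,\Lambda)$ consists of the symmetric linear maps $\mathbb C$ on $\mathbb R^{n\times n}$ that vanish on skew matrices and satisfy
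$$\lambda|\xi^{\rm sym}|^2\le Q(\xi):=\mathbb C\xi:\xi\le\Lambda|\xi^{\rm sym}|^2 .$$
Let $U$ be $\mathbb R^n$ or the epigraph of an $L$-Lipschitz function. Korn's inequality [21] states that
$$\|\nabla v\|_{L^2(U)}\le C(n,L)\|\mathcal E(v)\|_{L^2(U)}$$
for all $v\in H^1(U)$ with bounded support. The Sobolev and Poincaré inequalities on such sets are also uniform for fixed $L$.

**Theorem 2.1** (Shen [26, Theorem 3.1]). *Let $T$ be a bounded sublinear operator on $L^2(\mathbb R^n)$, and let $p>2$ and $1<a<b$. Suppose that*
$$\Big(\frac1{|B|}\int_B|Tf|^p\Big)^{1/p}\le N\Big(\frac1{|aB|}\int_{aB}|Tf|^2\Big)^{1/2}$$
*for all balls $B$ and all bounded $f$ with compact support outside $bB$. Then $T$ is bounded on $L^q$ for $2<q<p$. The bound depends only on $n,p,q,a,b,N$ and the $L^2$-norm of $T$.*

The next result is a version of Simon's inequality [27].

**Theorem 2.2** (Feehan and Maridakis [11, Theorem 2]). *Let $X\subset Y\subset X'$ be continuous embeddings of Banach spaces with $\langle x,x\rangle\ne0$ for $x\in X\setminus\{0\}$. Let $E$ be a $C^2$ function near $0\in X$ whose derivative is a real analytic map $G$ into $Y$. Suppose that $G(0)=0$ and that $G'(0):X\to Y$ is Fredholm of index zero. Then there is $\beta\in[\frac12,1)$ such that $|E(x)-E(0)|^\beta\le C\|G(x)\|_Y$ near $0$.*

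# Part 1. The elliptic problem

Freezing the coefficients reduces Theorem 1.1 to model problems with constant tensors. The class of these models is compact and invariant under translations and dilations. An improved decay estimate therefore follows from a Liouville theorem.

## 3. Assumptions: elliptic problem

Fix $L\ge1$. Below, $g,g_N,g_D$ are $L$-Lipschitz functions or identically $\pm\infty$. We write $x'=(x_2,\dots,x_n)$ and $x''=(x_2,\dots,x_{n-1})$.

**Definition 3.1.** A *model* $\mathfrak M=(U,A,\mathbb C)$ consists of a constant tensor $\mathbb C\in\mathbb T(\lambda,\Lambda)$ and sets $U,A$ of one of the following two types. Each type comes with a cone $K$ and a number $d$.

- *Flat:* $U=\{x_n>a\}$, $A=\{x_n=a,\ x_1\ge g(x'')\}$, $K=\{h_n=0,\ h_1\ge L|h''|\}$, $d=n-1$.
- *Creased:* $U=\{x_1>g_N(x')\}$, $A=\{x_1\ge g_D(x')\}$, $K=\{h_1\ge L|h'|\}$, $d=n$.

A function on $U$ *vanishes on $A$* if its trace does so (flat case), or if it is zero a.e. in $A\cap U$ (creased case).

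The body is $U\setminus A$, and it is clamped to $A$. In both cases
$$U+K\subset U,\qquad A+K\subset A,\qquad Le_1\pm e_j\in K\quad(1\le j\le d).\tag{3.1}$$
We call $(\Omega,\Gamma_D)$ *admissible* if the following two conditions hold.

**(H1)** $\Omega$ is a bounded Lipschitz domain, and $\Gamma_D\subset\partial\Omega$ is closed and has positive surface measure.

**(H2)** Each point of $\overline\Omega$ has a neighborhood $O$ and a $C^1$-diffeomorphism $\Xi$ on $O$ such that, for some model,
$$\Xi(O\cap\Omega)=\Xi(O)\cap(U\setminus A),\qquad\Xi(O\cap\Gamma_D)=\Xi(O)\cap A\cap\partial(U\setminus A).$$

By compactness we may use finitely many charts with a common $L$, and with $D\Xi^{\pm1}$ bounded and uniformly continuous.

**Remark 3.2.** (i) Creased models with $g_N\equiv-\infty$ or $g_D\equiv+\infty$ describe Lipschitz boundaries with a single boundary condition, as well as interior points.

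(ii) At a vertex $\{x_i>0\text{ for all }i\}$ of a cube, let $U$ be the intersection of the sets $\{x_i>0\}$ over the free faces. Let $A$ be the union of the sets $\{x_i\le0\}$ over the clamped faces. Both are Lipschitz epigraphs in the direction with entries $+1$ for free and $-1$ for clamped faces.

(iii) Extension by zero identifies the fields in $H^1_{\Gamma_D}$ supported in $O$ with the fields in $H^1(U)$ that are supported in $\Xi(O)$ and vanish on $A$. In the creased case the crease $\{x_1=g_N=g_D\}$ plays no role. Indeed, $U\setminus A$ has density zero at almost every point of it, so it meets the boundary of a Lipschitz domain in a null set.

A field $u$ is a *solution in an open set $O$ with force $f$* if it belongs to $H^1(U\cap O')$ for all $O'\Subset O$, vanishes on $A\cap O$, and satisfies
$$\int_U\mathbb C\nabla u:\nabla v=\int_Uf\cdot v$$
for all $v\in H^1(U)$ that vanish on $A$ and outside a compact subset of $O$. If no force is mentioned, then $f=0$. Gradients are extended by zero outside $U$. In Sections 4–6, constants for model problems depend only on $n,L,\lambda,\Lambda$ unless indicated.

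## 4. Proof of Theorem 1.1

The core of the proof is the following estimate, which is established in Section 6.

**Proposition 4.1.** *There is $\gamma\in[0,\frac12)$, with $\gamma=0$ if $n=2$ and $\gamma>0$ if $n\ge3$, such that every solution in $B_R$ of every model satisfies*
$$\int_{B_r}|\nabla u|^2\le C\Big(\frac rR\Big)^{1+2\gamma}\int_{B_R}|\nabla u|^2\qquad(0<r\le R).\tag{4.1}$$
*Moreover, for $2\le q<q_0:=2+\frac2{n-1-2\gamma}$, every solution in $B_6$ satisfies*
$$\|\nabla u\|_{L^q(B_1)}\le C_q\|\nabla u\|_{L^2(B_6)}.\tag{4.2}$$

For a given model, let $\mathcal V$ be the closure in $L^2$ of the gradients of test functions with bounded support. For $G\in L^2$ define $\Pi G\in\mathcal V$ by
$$\int\mathbb C\,\Pi G:V=\int G:V\qquad\text{for all }V\in\mathcal V.$$
By Korn's inequality, $\Pi$ is bounded on $L^2$. By Poincaré's inequality, $\Pi G$ is the gradient of a field that vanishes on $A$. This field is a solution wherever $G=0$. Translating and rescaling (4.2), and applying Theorem 2.1 componentwise, we find that
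$$\Pi\text{ is bounded on }L^q\text{ for }2\le q<q_0,\text{ uniformly over all models.}\tag{4.3}$$

*Proof of Theorem 1.1.* The operator for $q'$ is the adjoint of the operator for $q$. It therefore suffices to treat $2<q<q_0$. A functional in $W^{-1,q}_{\Gamma_D}$ has the form $v\mapsto\int G:\nabla v$ with $G\in L^q$. Let $u\in H^1_{\Gamma_D}$ be the solution given by the Lax–Milgram theorem.

We show that $\nabla u\in L^s$ with $2\le s<q$ implies $\nabla u\in L^t$, together with an estimate, where $\frac1t=\max\{\frac1q,\frac1s-\frac1{2n}\}$. Finitely many such steps prove the theorem.

Fix $x_0\in\overline\Omega$ and a chart $\Xi$ around it. Put $P=D\Xi(x_0)$, write $u=P^T\tilde u\circ\Xi$, and transform the test functions in the same way. Then
$$\int_U\mathbb A\nabla\tilde u:\nabla v=\int_U\tilde G:\nabla v$$
for test functions supported in $\Xi(O)$, where $\tilde G\in L^q$ and $\mathbb A$ is continuous on the image of $O\cap\overline\Omega$.

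Since $(P^T\xi P)^{\rm sym}=P^T\xi^{\rm sym}P$, the tensor $\mathbb C_0=\mathbb A(\Xi(x_0))$ lies in a class $\mathbb T(\lambda',\Lambda')$ that depends only on $\lambda,\Lambda$ and the atlas. We take $q_0$ from Proposition 4.1 for this class, and let $\Pi$ belong to $(U,A,\mathbb C_0)$. In the interior of $A$ we set $\mathbb A=\mathbb C_0$.

Choose a ball $B$ around $\Xi(x_0)$ so small that $\sup_B|\mathbb A-\mathbb C_0|$, multiplied by the norm of $\Pi$ on $L^2$ or on $L^t$, is at most $\frac12$. For $\eta\in C_c^\infty(B)$, the field $w=\eta\tilde u$ satisfies
$$\int_U\mathbb A\nabla w:\nabla v=\int_U\big(\eta\tilde G+\mathbb A(\tilde u\otimes\nabla\eta)\big):\nabla v+\int_Uf\cdot v,\qquad f=(\tilde G-\mathbb A\nabla\tilde u)\nabla\eta\in L^s.$$
If $A=\emptyset$, testing with $v$ constant on $B$ gives $\int f=0$.

Let $U'\subset U$ be a bounded Lipschitz domain that contains $U\cap B$. If $A\neq\emptyset$, we choose it so that it also meets $A$, or borders on $A$, in a set of positive measure. In both cases the Sobolev–Poincaré inequality gives
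$$\Big|\int_Uf\cdot v\Big|\le C\|f\|_{L^s}\|\nabla v\|_{L^{t'}(U')}.$$
By the Hahn–Banach theorem, the whole right-hand side of the equation for $w$ equals $\int G_1:\nabla v$ for some $G_1\in L^2\cap L^t$. Hence
$$\nabla w=\Pi\big(G_1-1_B(\mathbb A-\mathbb C_0)\nabla w\big).$$
By (4.3), the right-hand side is a contraction on $L^2$ and on $L^2\cap L^t$. The two fixed points coincide, so $\nabla w\in L^t$.

The radius of $B$ depends on $\mathbb C$ only through $\lambda,\Lambda$ and the modulus of continuity. A finite covering of $\overline\Omega$ completes the step. ∎

## 5. Translation estimates

Put
$$\Phi(u,r)=\frac1r\int_{B_r}|\nabla u|^2,\qquad u^R(x)=R^{\frac{n-3}2}u(Rx).$$
If $u$ is a solution for $\mathfrak M$, then $u^R$ is a solution for $\mathfrak M^R=(U/R,A/R,\mathbb C)$, and $\Phi(u^R,r)=\Phi(u,Rr)$.

For a solution $u$ with force $f$ and a function $\chi\in C_c^\infty(O)$, define the *$J$-integral*
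$$J_h(u;\chi)=\int_U2\,\mathbb C\nabla u:(\partial_hu\otimes\nabla\chi)-Q(\nabla u)\,\partial_h\chi-2\chi f\cdot\partial_hu.$$
It is linear in $h$ and $\chi$, and quadratic in $(u,f)$. We denote the associated symmetric bilinear form by $J_h(u,w;\chi)$, and write $J_j=J_{e_j}$. For $f=0$ we have $J_h(u^R;\chi(R\,\cdot))=J_h(u;\chi)$.

**Lemma 5.1.** *Let $\chi\ge0$ and $h\in K$ satisfy $\operatorname{supp}\chi+[0,1]h\subset O$. Then*
$$\int_U\chi\,Q(\nabla\delta_hu)\le\int_U(\chi(\cdot-h)-\chi)\,Q(\nabla u)+2\,\mathbb C\nabla u:(\delta_hu\otimes\nabla\chi)-2\chi f\cdot\delta_hu.\tag{5.1}$$
*Consequently, $J_h(u;\chi)\ge0$ for all $h\in K$ and $\chi\ge0$, and*
$$|J_j(u,w;\chi)|\le L\,J_1(u;\chi)^{1/2}J_1(w;\chi)^{1/2}\qquad(1\le j\le d).\tag{5.2}$$

*Proof.* By (3.1), $\chi\delta_hu$ is a test function. Insert it in the equation and use
$$Q(\nabla\delta_hu)=Q(\nabla u(\cdot+h))-Q(\nabla u)-2\,\mathbb C\nabla u:\nabla\delta_hu.$$
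Since $U+h\subset U$ and $Q\ge0$, we have $\int_U\chi\,Q(\nabla u(\cdot+h))\le\int_U\chi(\cdot-h)Q(\nabla u)$. This proves (5.1).

Replace $h$ by $th$, divide by $t$ and let $t\downarrow0$. This gives $J_h\ge0$. By (3.1), $\pm J_j\le LJ_1$ as quadratic forms, which implies (5.2). ∎

The next lemma turns bounds on differences into bounds on $\nabla u$. Put $K'=K$ in the creased case and $K'=\{h_n\ge0\}$ in the flat case. In both cases $K'$ has interior points and $U+K'\subset U$.

**Lemma 5.2.** *Let $u$ be a solution in $B_4$ such that $\int_{U\cap B_3}|\nabla\delta_hu|^2\le S|h|$ for all $h\in K$ with $|h|\le1$. Then:*

*(a) $\int_{U\cap B_2}|\nabla\delta_hu|^2\le CS|h|$ for all $h\in K'$ with $|h|\le1$.*

*(b) $\Phi(u,r)\le CS+Cr^{n-1}\Phi(u,2)$ for $r\le1$.*

*(c) Let $\gamma\in[0,\frac12)$, and suppose that $\int_{B_t(x)}|\nabla u|^2\le St^{1+2\gamma}$ for all $x\in B_1$ and $t\le1$. Then $\|\nabla u\|_{L^q(B_1)}\le C_{q,\gamma}S^{1/2}$ for $2\le q<2+\frac2{n-1-2\gamma}$.*

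*Proof.* (a) Only the flat case needs a proof. Let $\omega$ be a smooth probability density on $\{k_n=0\}$ with support in $K\cap B_1$. Put $t=|h|$ and $u_t=\int u(\cdot+tk)\,\omega(k)\,dk$. For $j<n$ we have
$$\partial_j\nabla u_t=-\frac1t\int\nabla\delta_{tk}u\;\partial_j\omega(k)\,dk .$$
Hence, in $L^2(U\cap B_3)$,
$$\|\nabla(u_t-u)\|^2\le St,\qquad\|\partial_j\nabla u_t\|^2\le CS/t.$$
The field $u_t$ solves the system in $U\cap B_3$, and the matrix $b\mapsto\mathbb C(b\otimes e_n)e_n$ is positive definite. So $\partial_n^2u_t$ obeys the same bound as $\partial_j\nabla u_t$. The claim follows from
$$\|\nabla\delta_hu\|_{L^2(U\cap B_2)}\le2\|\nabla(u_t-u)\|+|h|\,\|\nabla^2u_t\|.$$

(b) Let $V=\nabla u$. For $x\in U\cap B_1$ and $t\le1$, let $V_t(x)$ be the mean of $V(x+h)$ over $h\in K'\cap B_t$. By (a),
$$\|V-V_t\|^2_{L^2(U\cap B_1)}\le CSt.\tag{5.3}$$
Now average the identity $V(x+h)-V(x+k)=\delta_hV(x+k)-\delta_kV(x+h)$ over $h$ and $k$, and use (a) again. This gives
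$$|V_t-V_{t/2}|\le CS^{1/2}t^{(1-n)/2}.$$
Summing over dyadic $t$, we get $|V_t|\le CS^{1/2}t^{(1-n)/2}+C\|V\|_{L^2(B_2)}$. Together with (5.3) for a dyadic $t$ comparable to $r$, this proves (b).

(c) Here $|V_t|\le CS^{1/2}t^{\gamma-(n-1)/2}$. By (5.3),
$$\int_{U\cap B_1}|V_t-V_{t/2}|^q\le CS^{q/2}\,t^{1-(q-2)(\frac{n-1}2-\gamma)}.$$
The exponent of $t$ is positive, so the dyadic telescoping series converges in $L^q$. ∎

Let $u$ be a solution in $B_6$. Use (5.1) with $\chi=\eta^2$, where $\eta\in C_c^\infty(B_4)$ equals $1$ on $B_3$, and apply Korn's inequality to $\eta\delta_hu$. Since $\|\delta_hu\|_{L^2(U\cap B_4)}\le|h|\,\|\nabla u\|_{L^2(B_5)}$, we find that
$$\text{the hypothesis of Lemma 5.2 holds with }S=C\Phi(u,6).\tag{5.4}$$
By (b) and scaling, every solution in $B_R$ satisfies
$$\Phi(u,r)\le C\Phi(u,R)\qquad(r\le R).\tag{5.5}$$
Translates of models are models, so (5.5) holds for balls with any center. Thus (c) applies with $\gamma=0$. This proves Proposition 4.1 with $\gamma=0$, and in particular for $n=2$.

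## 6. The Liouville theorem

Let $X=X(\mathfrak M)$ be the space of solutions in $\mathbb R^n$ with
$$\|u\|_X^2:=\sup_{r>0}\Phi(u,r)<\infty .$$
Solutions with the same gradient are identified.

**Theorem 6.1.** *If $n\ge3$, then $X(\mathfrak M)=\{0\}$ for every model $\mathfrak M$.*

For $n=2$ this is false, because of the square-root singularity at a flat junction.

We first record two consequences of Section 5. Let $u\in X$. By (5.4), Lemma 5.2(c) and scaling,
$$\int_U|\nabla\delta_hu|^2\le C|h|\,\|u\|_X^2\quad(h\in K),\qquad\int_{B_R}|\nabla u|^q\le C_qR^{n-q\frac{n-1}2}\|u\|_X^q\quad\Big(2<q<\tfrac{2n}{n-1}\Big).\tag{6.1}$$

**Lemma 6.2.** *Let $u\in X$, and let $e\ne0$ satisfy $U+\mathbb R_+e\subset U$. Suppose that a function $V$ on $U$ satisfies $|V|\le C|\nabla u|$ and is constant along almost every ray in direction $e$. Then $V=0$.*

*Proof.* Otherwise $\int_{B_R}|V|^q\ge cR$ for large $R$. But the exponent of $R$ in (6.1) is less than $1$. ∎

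We write $\mathfrak M_k\to\mathfrak M$ if the tensors converge and the defining functions and numbers converge locally uniformly in $[-\infty,\infty]$. For flat models with $a\to-\infty$ the limit is $U=\mathbb R^n$, $A=\emptyset$. For $a\to+\infty$ it is $U=\emptyset$. Every sequence of models has a convergent subsequence.

**Lemma 6.3.** *Let $\mathfrak M_k\to\mathfrak M$ and $R_k\to\infty$. Let $u_k$ be solutions for $\mathfrak M_k$ in $B_{R_k}$ with $\Phi(u_k,R_k)$ bounded. Then, along a subsequence, $\nabla u_k\to\nabla u$ in $L^2_{\rm loc}(\mathbb R^n)$ for some $u\in X(\mathfrak M)$.*

*Proof.* We may assume that $U\ne\emptyset$. If $\mathfrak M$ is flat, a small translation makes $U_k=U$. By (5.5), $\Phi(u_k,r)\le C$ for all $r\le R_k$.

If $A\ne\emptyset$, Poincaré's inequality bounds $u_k$ in $H^1(U_k\cap B_r)$ for each $r$. If $A=\emptyset$, the same holds after subtracting constants. A subsequence thus converges weakly to a field $u$, and $u$ vanishes on $A$.

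By Lemma 5.2(a) and the Kolmogorov–Riesz theorem, the gradients converge strongly on compact subsets of $U$. By Lemma 5.2(c) they are bounded in $L^q_{\rm loc}(\mathbb R^n)$ for some $q>2$. Hence they converge in $L^2_{\rm loc}(\mathbb R^n)$.

Finally, let $v$ be a test function for $\mathfrak M$ and let $t>0$. For large $k$, the translate $v(\cdot+te_1)$ is a test function for $\mathfrak M_k$. Letting $k\to\infty$ and then $t\downarrow0$ shows that $u$ is a solution. ∎

Fix a radially nonincreasing function $\chi_1\in C_c^\infty(B_2)$ that equals $1$ on $B_1$, and put $\chi_R=\chi_1(\cdot/R)$. Let $u\in X$ and $h\in K$. By Lemma 5.1, $J_h(u;\chi_R)$ is nondecreasing in $R$. It is also bounded by $C|h|\,\|u\|_X^2$. Hence the symmetric bilinear forms
$$\nu_h(u,w)=\lim_{R\to\infty}J_h(u,w;\chi_R),\qquad\nu_j=\nu_{e_j},$$
exist on $X$ for all $h$ in the span of $K$. We write $\nu_h(u)=\nu_h(u,u)$.

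**Lemma 6.4.** *For all $u\in X$ we have $\|u\|_X^2\le C\nu_1(u)$. Thus $\nu_1$ is a scalar product on $X$.*

*Proof.* Fix $h\in K$. By (6.1), the field $\delta_hu-\partial_hu=\int_0^1(\nabla\delta_{th}u)h\,dt$ belongs to $L^2(U)$. Moreover, $\chi_R(\cdot-h)-\chi_R+\partial_h\chi_R=O(R^{-2})$. So the right-hand side of (5.1) with $\chi=\chi_R$ differs from $J_h(u;\chi_R)$ by $O(R^{-1/2})$. Letting $R\to\infty$ and using (5.2), we obtain
$$\int_UQ(\nabla\delta_hu)\le\nu_h(u)\le C|h|\,\nu_1(u).$$
Apply Korn's inequality to $\chi_R\delta_hu$. The term containing $\nabla\chi_R$ is $O(R^{-1})$, so
$$\int_U|\nabla\delta_hu|^2\le C|h|\,\nu_1(u).$$
Lemma 5.2(b), applied to $u^R$, now gives
$$\Phi(u,r)\le C\nu_1(u)+C(r/R)^{n-1}\|u\|_X^2\qquad(r\le R).$$
Let $R\to\infty$. ∎

*Proof of Theorem 6.1.*

**Step 1: blow-down.** Choose $R_k\to\infty$ such that $\mathfrak M^{R_k}\to\mathfrak M_\infty=(U_\infty,A_\infty,\mathbb C)$. The limit has the same type as $\mathfrak M$. Given countably many $u\in X$, Lemma 6.3 and a diagonal argument yield a subsequence along which
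$$\nabla u^{R_k}\to\nabla u^\infty\ \text{ in }L^2_{\rm loc},\qquad u^\infty\in X(\mathfrak M_\infty),\qquad\|u^\infty\|_X\le\|u\|_X .$$
By scaling,
$$J_1(u^\infty;\chi_r)=\lim_{k\to\infty}J_1(u;\chi_{rR_k})=\nu_1(u)\qquad\text{for all }r>0.\tag{6.2}$$

Suppose that $X$ contains an infinite $\nu_1$-orthonormal sequence $(u_i)$. By Lemma 6.4 the $u_i^\infty$ are bounded in $X(\mathfrak M_\infty)$. By Lemma 6.3 a subsequence of their gradients converges in $L^2(B_2)$. This contradicts $J_1(u_i^\infty-u_l^\infty;\chi_1)=2$ for $i\ne l$.

Hence $\dim X<\infty$. Working with a basis, we may assume that $u\mapsto u^\infty$ is a linear map on all of $X$. It is injective by (6.2) and Lemma 6.4.

Every $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ satisfies $|\chi|\le C(\chi_R-\chi_r)$ for suitable $r,R$. So (6.2) and the positivity of $J_1$ also give
$$J_1(u^\infty;\chi)=0\qquad\text{for all }\chi\in C_c^\infty(\mathbb R^n\setminus\{0\}).\tag{6.3}$$

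**Step 2: the derivatives of $u^\infty$.** Define $\nu_1$-self-adjoint operators $T_j$ on $X$ by $\nu_j(u,w)=\nu_1(T_ju,w)$. We claim that
$$\partial_ju^\infty=\partial_1(T_ju)^\infty\qquad(u\in X,\ 1\le j\le d).\tag{6.4}$$
Let $f\in C_c^\infty(\mathbb R^n\setminus\overline B_\delta;\mathbb R^n)$ with $\delta>0$. Since $n\ge3$, the Sobolev inequality and the Lax–Milgram theorem provide a solution $w_k$ for $\mathfrak M^{R_k}$ in $\mathbb R^n$ with force $f$ and $\|\nabla w_k\|_{L^2}\le C_f$.

The rescaled field $v_k=w_k^{1/R_k}$ is a solution for the original model $\mathfrak M$ in $B_{\delta R_k}$, and $\Phi(v_k,\delta R_k)\le C_f$. By Lemma 6.3, along a subsequence,
$$\nabla v_k\to\nabla v\ \text{ in }L^2_{\rm loc}\qquad\text{for some }v\in X.$$
This $v$ depends on $f$, but not on $u$ or $j$.

Fix $u\in X$ and $S>0$. For $k$ so large that $2S<\delta R_k$, and for large $r$, scaling gives
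$$J_j(u^{R_k},w_k;\chi_r)=J_j(u,v_k;\chi_S)+J_j(u^{R_k},w_k;\chi_r-\chi_{S/R_k}).\tag{6.5}$$
On the left, the terms containing $\nabla\chi_r$ are bounded by
$$Cr^{-1}\|\nabla u^{R_k}\|_{L^2(B_{2r})}\|\nabla w_k\|_{L^2}=O(r^{-1/2}).$$
So the left-hand side tends to $-\int f\cdot\partial_ju^{R_k}$ as $r\to\infty$.

For the last term in (6.5) we use (5.2), together with
$$J_1(u^{R_k};\chi_r-\chi_{S/R_k})\le\nu_1(u)-J_1(u;\chi_S),\qquad J_1(w_k;\chi_r-\chi_{S/R_k})\le J_1(w_k;\chi_r)\le C_f.$$
Letting $r\to\infty$ and then $k\to\infty$, we arrive at
$$\Big|\int f\cdot\partial_ju^\infty+J_j(u,v;\chi_S)\Big|\le C_f\big(\nu_1(u)-J_1(u;\chi_S)\big)^{1/2}.$$
Now let $S\to\infty$. Then $\int f\cdot\partial_ju^\infty=-\nu_j(u,v)$ for all $u\in X$ and $1\le j\le d$. In particular,
$$\int f\cdot\partial_ju^\infty=-\nu_1(T_ju,v)=\int f\cdot\partial_1(T_ju)^\infty.$$
Since $f$ was arbitrary, (6.4) follows.

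From now on suppose that $X\ne\{0\}$.

**Step 3: flat models.** Here $d=n-1\ge2$, so $T_2$ is defined. Let $u\ne0$ be an eigenvector with real eigenvalue $c$. By (6.4), $u^\infty$ is invariant in the tangential direction $e_2-ce_1$, and hence so is $\nabla u^\infty$. Lemma 6.2 gives $\nabla u^\infty=0$. This contradicts the injectivity of $u\mapsto u^\infty$.

**Step 4: creased models.** Here $d=n$. Applying (6.4) twice gives
$$\partial_i\partial_ju^\infty=\partial_1^2(T_iT_ju)^\infty\qquad\text{in }\mathcal D'(U_\infty).$$
Hence $w=(T_iT_j-T_jT_i)u$ satisfies $\partial_1^2w^\infty=0$. Lemma 6.2 gives first $\partial_1w^\infty=0$ and then $\nabla w^\infty=0$. So $w=0$, and the operators $T_j$ commute.

Let $u\ne0$ be a common eigenvector. By (6.4),
$$\nabla u^\infty=b\otimes c,\qquad b=\partial_1u^\infty,$$
for a constant vector $c$ with $c_1=1$. By (6.3), the vector field
$$P=2(\mathbb C\nabla u^\infty)^Tb-Q(\nabla u^\infty)e_1$$
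is divergence free in $U_\infty\setminus\{0\}$. Like $\nabla u^\infty$, it is locally invariant in the directions $e_j-c_je_1$. Therefore
$$0=\nabla\cdot P=\partial_1(c\cdot P)=\partial_1Q(\nabla u^\infty)\qquad\text{in }U_\infty\setminus\{0\}.$$
Lemma 6.2, applied to $Q(\nabla u^\infty)^{1/2}$, shows that $b\otimes c$ is skew. A skew matrix of rank at most one is zero. Thus $\nabla u^\infty=0$, which is again a contradiction. ∎

*Proof of Proposition 4.1.* Let $n\ge3$. We claim that there is $r_0\in(0,\frac12]$ such that
$$\Phi(u,r_0)\le\tfrac12\Phi(u,1)$$
for all models and all solutions in $B_1$.

Otherwise there are solutions $u_k$ with $\Phi(u_k,1/k)=1$ and $\Phi(u_k,1)<2$. The fields $u_k^{1/k}$ are solutions in $B_k$. By Lemma 6.3, a subsequence converges to some $u\in X(\mathfrak M)$ with $\Phi(u,1)=1$, for a limit model $\mathfrak M$. This contradicts Theorem 6.1.

Iterating the claim gives (4.1) for some $\gamma\in(0,\frac12)$, and for balls with any center. Then (4.2) follows from (5.4) and Lemma 5.2(c). ∎

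## 7. Proof of Theorem 1.2

Let $\Omega$ be smooth and bounded with $\Omega\cap B_{10}=B_{10}\cap\{x_3>0\}$. Let $\Gamma_0\subset\partial\Omega$ be a smoothly bounded closed patch disjoint from $\overline B_{10}$.

Let $Z\subset[0,1]$ be either $\{0,1\}$, in which case we put $s=0$, or the self-similar Cantor set with two pieces and dimension $s\in(0,1)$. We regard $Z$ as a subset of the $x_1$-axis. For small $\beta>0$ put
$$\Gamma_D=\Gamma_0\cup D_\beta,\qquad D_\beta=\{(x_1,x_2,0):0\le x_1\le1,\ |x_2|\le\beta\operatorname{dist}(x_1,Z)\}.$$
If $s=0$, then $D_\beta$ is a rhombus and $\Gamma_D$ is admissible. If $s>0$, then $D_\beta$ is a chain of rhombi and $\Gamma_D$ is Ahlfors $2$-regular.

For $x\in Z$ and $r\le1$, the set $D_\beta\cap B_r(x)$ has area at least $c\beta r^2$. It also lies within distance $\beta r$ of the axis. It suffices to show that for every $q>3-s$, surjectivity fails when $\beta$ is small.

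A line in $\mathbb R^3$ has zero capacity. So there are Lipschitz functions $\zeta_\beta$ that equal $1$ within distance $\beta$ of the axis and tend to $0$ in $H^1_{\rm loc}$ as $\beta\to0$.

Fix a smooth field $u_0$ that equals a constant unit vector on $B_5$ and vanishes on $\Gamma_0$. Let $u_\beta\in H^1_{\Gamma_D}$ solve
$$\int_\Omega\mathbb C\nabla u_\beta:\nabla v=\int_\Omega\mathbb C\nabla u_0:\nabla v\qquad(v\in H^1_{\Gamma_D}).$$
The right-hand side belongs to $W^{-1,q}_{\Gamma_D}$ for every $q$. The field $u_\beta$ is the best approximation of $u_0$ in the energy norm. Comparison with $(1-\zeta_\beta)u_0$ shows that $u_\beta\to u_0$ in $H^1$.

For $x\in Z$, let $a(r)$ be the mean of $u_\beta$ over $\Omega\cap B_r(x)$. Let $o(r)$ be the root mean square of $u_\beta-a(r)$ over this set.

*Claim.* There is $\eta>0$ such that, for every small $r_0>0$ and all $\beta<\beta_0(r_0)$, $x\in Z$ and $r\le1$,
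$$o(r)\le\eta|a(r)|\quad\Longrightarrow\quad o(r_0r)\le\eta|a(r_0r)|\ \text{ and }\ |a(r_0r)|\ge\tfrac12|a(r)|.$$

*Proof of the claim.* A solution $v$ of the homogeneous traction problem on the unit half-ball satisfies $|v-a(1)|+|\nabla v|\le C_0\,o(1)$ on the half-ball of radius $\frac12$, with $C_0\ge1$. Take $\eta=1/(4C_0)$ and $r_0\le\eta$.

Suppose that the claim fails along a sequence $\beta\to0$. Rescale so that $x=0$, $r=1$ and $|a(1)|=1$. By Caccioppoli's inequality, a subsequence converges weakly in $L^2$ on the unit half-ball, and weakly in $H^1$ on smaller half-balls. Testing with $(1-\zeta_\beta)w$, where $w\in C_c^\infty(B_1)$, shows that the limit solves the traction problem.

The limit has $|a(1)|=1$ and $o(1)\le\eta$. Hence $|a(r_0)|\ge\frac34$ and $o(r_0)\le2C_0\eta r_0\le\frac\eta2$. So both conclusions hold strictly in the limit, a contradiction. ◇

For small $\beta$ we have $|a(1)|\ge\frac12$ and $o(1)\le\eta|a(1)|$ for all $x\in Z$, because $u_\beta\to u_0$. Iterating the claim gives
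$$|a(r)|\ge\tfrac12r^\gamma\qquad\text{for }r=r_0^k,\quad\text{where }\gamma=\frac{\log2}{\log(1/r_0)}.$$
Suppose that $u_\beta\in W^{1,q}$. Its trace vanishes on $D_\beta$, so Poincaré's inequality yields
$$|a(r)|^q\le C_\beta\,r^{q-3}\int_{\Omega\cap B_r(x)}|\nabla u_\beta|^q.$$
Sum this over $cr^{-s}$ disjoint balls centered on $Z$, and let $r\to0$. We find $q(1-\gamma)\le3-s$.

If $q>3-s$, this is false for small $r_0$. Hence $u_\beta\notin W^{1,q}$. By uniqueness in $H^1_{\Gamma_D}$, the operator (1.2) is not surjective. ∎

# Part 2. The Cahn–Hilliard–Biot system

We now take $\varrho=0$. The fluid content inherits the singularities of the strain, whereas the potentials $\mu$ and $p$ do not. We therefore use the potentials as unknowns. Theorem 1.1 makes this change of variables, after a finite-rank correction, a local diffeomorphism.

## 8. Assumptions: Cahn–Hilliard–Biot system

**(H3)** $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, is a bounded $C^2$-domain, and $(\Omega,\Gamma_D)$ is admissible.

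**(H4)** The functions $\psi,\mathbb C,\mathcal T,M,\alpha$ are of class $C^2$ on $\mathbb R$, and $m,\kappa$ are of class $C^1$. The functions $m,\kappa,M$ are positive. The *drained* tensor $\mathbb C$ and the *undrained* tensor $\mathbb C+\alpha^2M\,I\otimes I$ take values in $\mathbb T(\lambda,\Lambda)$.

**(H5)** We have $q\in(3,q_0)$, with $q_0\le4$ from Theorem 1.1. The body force and the traction define a time-independent functional $\ell\in W^{-1,q}_{\Gamma_D}$.

Besides $\mathcal X$, we use the spaces
$$\mathcal Y=L^{q/2}\times L^q,\qquad\mathcal H=H^1\times L^2 .$$
We write $(\cdot,\cdot)$ for the $L^2$-pairing and $|\cdot|_{-1}$ for the norm of $(H^1)'\times(H^1)'$. Since $q>3$, the following embeddings are compact:
$$W^{2,q/2}\hookrightarrow W^{1,q}\hookrightarrow C(\overline\Omega),\qquad H^1\hookrightarrow L^{\frac{2q}{q-2}},\qquad H^1\times H^1\hookrightarrow\mathcal Y.\tag{8.1}$$

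Let $y=(\varphi,\theta)\in\mathcal X$. Theorem 1.1 for the undrained tensor gives a unique $u=u(y)\in W^{1,q}_{\Gamma_D}$ with
$$\int_\Omega F_{,\mathcal E}(\varphi,\mathcal E(u),\theta):\mathcal E(v)=\langle\ell,v\rangle\qquad(v\in W^{1,q'}_{\Gamma_D}).$$
We set
$$E(y)=\int_\Omega\Big(\frac\varepsilon2|\nabla\varphi|^2+F\Big)-\langle\ell,u\rangle,\qquad\mathcal G(y)=(\mu,p)=(-\varepsilon\Delta\varphi+F_{,\varphi},\,F_{,\theta}).$$
The density $F$ is a quadratic polynomial in $\xi=(\mathcal E,\theta)$, and inversion of operators is analytic. Hence $y\mapsto u(y)$ and $\mathcal G:\mathcal X\to\mathcal Y$ are $C^1$ maps. They are analytic under the hypotheses of Theorem 1.5. Moreover, $E'(y)\eta=(\mathcal G(y),\eta)$.

With $\mathbb K=\operatorname{diag}(m,\kappa)$, system (1.1) becomes
$$\partial_ty=\nabla\cdot\big(\mathbb K(\varphi)\nabla\mathcal G(y)\big),\qquad\partial_n\mathcal G(y)=0.\tag{8.2}$$

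Consider a local minimizer of the full energy in $H^1\times H^1_{\Gamma_D}\times L^2$, with prescribed masses, whose phase field is continuous. Its potentials $\mu$ and $p$ are constant. Theorem 1.1 for the drained tensor gives $u\in W^{1,q}$. It follows that $\theta\in L^q$ and then $\varphi\in W^{2,q/2}_N$. So it is a local minimizer of $E$ in $\mathcal X$, as stated in Remark 1.6.

## 9. Proofs of Theorems 1.4 and 1.5

Let $P_k$ be the $L^2$-projection onto the span $V_k$ of the first $k$ Neumann eigenfunctions of $-\Delta$. The following lemma and proposition are proved in Section 10.

**Lemma 9.1.** *For every ball in $\mathcal X$ there are $c,C,\Lambda_0>0$ and $j\in\mathbb N$ such that, for all $y$ in the ball and all $\eta=(\zeta,\vartheta),\ \tilde\eta\in\mathcal X$,*
$$|(\mathcal G'(y)\eta,\tilde\eta)|\le C\|\eta\|_{\mathcal H}\|\tilde\eta\|_{\mathcal H},\qquad(\mathcal G'(y)\eta,\eta)\ge c\|\eta\|_{\mathcal H}^2-\Lambda_0\|P_j\zeta\|_{L^2}^2.\tag{9.1}$$
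*Moreover, $\mathcal G'(y):\mathcal X\to\mathcal Y$ is Fredholm of index zero.*

Integrating (9.1) along segments, we obtain for $y_1,y_2$ in the ball
$$(\mathcal G(y_1)-\mathcal G(y_2),y_1-y_2)\ge c\|y_1-y_2\|^2_{\mathcal H}-C|y_1-y_2|_{-1}^2.\tag{9.2}$$

Fix $\hat y\in\mathcal X$, take $j$ and $\Lambda_0$ for the unit ball around it, and put
$$\mathcal N(y)=\mathcal G(y)+(\Lambda_0P_j\varphi,0),\qquad\hat z=\mathcal N(\hat y).$$
By Lemma 9.1, $\mathcal N'(\hat y)$ is injective and of index zero, hence invertible. So for small $\rho>0$, the map $\mathcal N$ has a $C^1$ local inverse $\Psi$ on a neighborhood of
$$\mathfrak B=\{z\in\mathcal Y:\|z-\hat z\|_{\mathcal Y}\le2\rho\}.$$
We may assume that $\Psi$ is Lipschitz continuous and takes values in that unit ball. Incidentally, this shows that the states with $D(y)<\infty$ are dense in $\mathcal X$.

**Proposition 9.2.** *For every $R>0$ there is $\tau>0$ with the following property. Let $y_0=\Psi(z_0)$ with $\|z_0-\hat z\|_{\mathcal Y}\le\rho$ and $D(y_0)\le R$. Then (8.2) has a solution of class (1.3) on $[0,\tau]$ with $y(0)=y_0$ and values in $\Psi(\mathfrak B)$. It conserves the masses, obeys $\frac d{dt}E(y)=-D(y)$, and satisfies*
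$$D(y(t))\le2D(y_0)\quad(0\le t\le\tau),\qquad D(y(\tau))\le\frac2\tau\big(E(y_0)-E(y(\tau))\big).\tag{9.3}$$

*Proof of Theorem 1.4.* Existence follows from Proposition 9.2 with $\hat y=y_0$.

For uniqueness we use a weighted dual norm, as in [4]. Let $y_1,y_2$ be two solutions with the same initial value. Put $\bar y=y_1-y_2$ and $\mathbb K_i=\mathbb K(\varphi_i)$. The masses of $\bar y$ vanish, so the Neumann problem
$$-\nabla\cdot(\mathbb K_1\nabla a)=\bar y$$
has a unique solution $a$ with mean zero. The quantity $Y=\int\mathbb K_1\nabla a:\nabla a$ is comparable to $|\bar y|_{-1}^2$.

Since $\mathbb K_1$ is bounded in $W^{1,q}$ with $q>n$, we have $\|a\|_{H^2}\le C\|\bar y\|_{L^2}$. Hölder's inequality gives
$$\|\nabla a\|_{L^{12/5}}^2\le\|\nabla a\|_{L^2}^{3/2}\|\nabla a\|_{L^6}^{1/2}\le CY^{3/4}\|\bar y\|_{L^2}^{1/2}.$$
The identity
$$Y(t)-Y(t')=\big(\bar y(t)-\bar y(t'),a(t)+a(t')\big)-\int(\mathbb K_1(t)-\mathbb K_1(t'))\nabla a(t):\nabla a(t')$$
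shows that $Y$ is absolutely continuous, with $Y'=2(\partial_t\bar y,a)-\int\partial_t\mathbb K_1\nabla a:\nabla a$. By (8.2),
$$(\partial_t\bar y,a)=-(\mathcal G(y_1)-\mathcal G(y_2),\bar y)-\int(\mathbb K_1-\mathbb K_2)\nabla\mathcal G(y_2):\nabla a.$$
Using (9.2) and $H^1\hookrightarrow L^6$, we get
$$Y'+c\|\bar y\|_{\mathcal H}^2\le CY+C\|\bar y\|_{\mathcal H}\|\nabla\mathcal G(y_2)\|_{L^3}Y^{1/2}+C\|\partial_t\varphi_1\|_{L^6}Y^{3/4}\|\bar y\|_{\mathcal H}^{1/2}.$$
Young's inequality yields
$$Y'\le C\big(1+\|\nabla\mathcal G(y_2)\|_{L^3}^2+\|\partial_t\varphi_1\|_{L^6}^{4/3}\big)Y.$$
The coefficient is integrable by (1.3), so $Y=0$. ∎

*Proof of Theorem 1.5.* We may assume that $R\ge1$. Take $\hat y=y_*$. Since $y_*$ is a constrained minimizer, $\mathcal G(y_*)$ is constant.

Apply Theorem 2.2 to $E(y_*+\cdot)$ on the mean-free subspaces of $\mathcal X$ and $\mathcal Y$. Both have codimension two, so the Fredholm index is still zero. Put $H(y)=E(y)-E(y_*)$.

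Choose $\rho$ so small that $\Psi(\mathfrak B)$ lies in the open $\epsilon$-ball around $y_*$, and that all $y\in\Psi(\mathfrak B)$ with the masses of $y_*$ satisfy
$$H(y)\ge0,\qquad H(y)^\beta\le CD(y)^{1/2}.\tag{9.4}$$
Here we used Poincaré's inequality and (8.1).

For such $y$ with $D(y)<\infty$, we have $(\mathcal G(y)-\mathcal G(y_*),y-y_*)\le CD(y)^{1/2}|y-y_*|_{-1}$. So (9.2) gives
$$\|y-y_*\|_{\mathcal H}\le C\big(D(y)^{1/2}+|y-y_*|_{-1}\big).$$
By the first estimate in (9.1), this bounds the mean values of $\mathcal N(y)-\hat z$. The gradient of $\mathcal N(y)-\hat z$ is bounded by the same quantity. Hence
$$\|\mathcal N(y)-\hat z\|_{H^1\times H^1}\le C\big(D(y)^{1/2}+|y-y_*|_{-1}\big).\tag{9.5}$$

Along a solution in $\Psi(\mathfrak B)$ we have $H'=-D$ and $|\partial_ty|_{-1}\le CD^{1/2}$. While $H>0$, (9.4) gives $-(H^{1-\beta})'\ge cD^{1/2}$. Once $H=0$, the solution is stationary. Therefore
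$$\int_0^t|\partial_ty|_{-1}\le CH(y_0)^{1-\beta}.\tag{9.6}$$

Let $\tau$ be given by Proposition 9.2. Suppose that the solution exists in $\Psi(\mathfrak B)$ up to time $i\tau$, and that
$$\|\mathcal N(y(i\tau))-\hat z\|_{\mathcal Y}\le\rho,\qquad D(y(i\tau))\le R.\tag{9.7}$$
For small $\delta$ this holds for $i=0$. By Proposition 9.2, the solution extends in $\Psi(\mathfrak B)$ to the time $t=(i+1)\tau$. By (9.3), (9.4) and (9.6),
$$D(y(t))\le\frac2\tau H(y_0),\qquad|y(t)-y_*|_{-1}\le|y_0-y_*|_{-1}+CH(y_0)^{1-\beta}.$$
These bounds do not depend on $i$, and they tend to $0$ as $\delta\to0$. By (9.5), they imply (9.7) for $i+1$ if $\delta$ is small. Thus the solution is global and stays in $\Psi(\mathfrak B)$.

The energy is nonincreasing and bounded below, so (9.3) shows that $D(y(t))\to0$. By (9.6), $y(t)$ converges with respect to $|\cdot|_{-1}$. By (9.5) and (8.1), the set of values $\mathcal N(y(t))$ is precompact in $\mathcal Y$. Hence $y(t)=\Psi(\mathcal N(y(t)))$ converges in $\mathcal X$.

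The limit satisfies $D(y_\infty)=0$, so it is an equilibrium. Finally, $H(y_\infty)=0$ by (9.4). ∎

## 10. The linearization and the local existence result

*Proof of Lemma 9.1.* The phase fields in a ball of $\mathcal X$ are uniformly bounded and equicontinuous. By Theorem 1.1, $\xi=(\mathcal E(u),\theta)$ is therefore bounded in $L^q$.

For $\eta=(\zeta,\vartheta)$, let $v=u'(y)\eta$ and $\xi_\eta=(\mathcal E(v),\vartheta)$. Then
$$\int(F_{,\mathcal E\varphi}\zeta+F_{,\mathcal E\xi}\,\xi_\eta):\mathcal E(w)=0\qquad(w\in H^1_{\Gamma_D}).\tag{10.1}$$
Using (10.1) with $w=u'(y)\tilde\eta$, we find
$$(\mathcal G'(y)\eta,\tilde\eta)=\int\varepsilon\nabla\zeta\cdot\nabla\tilde\zeta+F''(\varphi,\xi)\big[(\zeta,\xi_\eta),(\tilde\zeta,\xi_{\tilde\eta})\big].$$
The matrix $F_{,\xi\xi}$ is bounded and uniformly positive definite. Moreover,
$$|F_{,\varphi\xi}|\le C(1+|\xi|),\qquad|F_{,\varphi\varphi}|\le C(1+|\xi|)^2 .$$
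By (8.1), for every $\delta>0$ and all sufficiently large $j$,
$$\int(1+|\xi|)^2\zeta^2\le C\|\zeta\|^2_{L^{2q/(q-2)}}\le\delta\|\zeta\|_{H^1}^2+C_\delta\|P_j\zeta\|_{L^2}^2.$$
With Young's inequality, this gives the lower bound in (9.1). Taking $w=v$ in (10.1) gives $\|\xi_\eta\|_{L^2}\le C\|\eta\|_{\mathcal H}$, and the upper bound follows.

By (8.1), all terms of $\mathcal G'(y)\eta$ that contain $\zeta$ without derivatives define compact operators. Modulo compact operators, $\mathcal G'(y)$ is therefore triangular. Its diagonal entries are the isomorphism $1-\varepsilon\Delta:W^{2,q/2}_N\to L^{q/2}$ and the map
$$L^q\to L^q,\qquad\vartheta\mapsto\pi=M(\vartheta-\alpha\nabla\cdot v),$$
where $v$ solves (10.1) with $\zeta=0$. In terms of $\pi$, that equation reads
$$\int\mathbb C\,\mathcal E(v):\mathcal E(w)=\int\alpha\pi\,\nabla\cdot w .$$
Theorem 1.1 for the drained tensor thus provides the bounded inverse $\pi\mapsto\pi/M+\alpha\nabla\cdot v$. Hence $\mathcal G'(y)$ is Fredholm of index zero. ∎

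*Proof of Proposition 9.2.*

**Step 1: approximation.** For $k\ge j$ we seek $z_k(t)\in V_k^2$ with $z_k(0)=P_kz_0$ such that $y_k=\Psi(z_k)$ and $g_k=\mathcal G(y_k)$ satisfy
$$(\dot y_k,\eta)+\int\mathbb K(\varphi_k)\nabla g_k:\nabla\eta=0\qquad(\eta\in V_k^2).\tag{10.2}$$
Note that $g_k=z_k-(\Lambda_0P_j\varphi_k,0)$ belongs to $V_k^2$.

By (9.1), the form $(\Psi'(z)\eta,\eta)$ is positive definite on $V_k^2$. So (10.2) is an ordinary differential equation for $z_k$ with continuous right-hand side. It has a $C^1$ solution for as long as $z_k$ stays in the interior of $\mathfrak B$.

Since $P_kz_0\to z_0$ in $H^1\times H^1$, we have $D(y_k(0))\to D(y_0)$. Also $\|z_k(0)-\hat z\|_{\mathcal Y}\le\frac32\rho$ for large $k$.

**Step 2: estimates.** We omit the index $k$ and write $D=D(y)$. Testing (10.2) with $g$ gives $\frac d{dt}E(y)=-D$. Testing with elements of $V_j^2$ gives $\|P_j\dot\varphi\|_{L^2}^2\le CD$.

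Next we test with $-\Delta g$. By (8.1), for every $\delta>0$,
$$\big\||\nabla\varphi||\nabla g|\big\|_{L^2}\le C\|\nabla g\|_{L^{2q/(q-2)}}\le\delta\|\nabla g\|_{H^1}+C_\delta\|\nabla g\|_{L^2}.$$
Together with $H^2$-regularity for the Neumann Laplacian, this yields
$$\|\nabla g\|_{H^1}\le C\big(\|\dot y\|_{L^2}+D^{1/2}\big).\tag{10.3}$$

Finally, we test with $\dot g=\mathcal G'(y)\dot y$, which lies in $V_k^2$. This gives
$$\tfrac12D'+(\mathcal G'(y)\dot y,\dot y)=\tfrac12\int\dot\varphi\,\mathbb K'(\varphi)\nabla g:\nabla g.$$
By (10.3), the right-hand side is at most
$$C\|\dot\varphi\|_{L^6}\|\nabla g\|_{L^{12/5}}^2\le C\|\dot y\|_{\mathcal H}\,D^{3/4}\big(\|\dot y\|_{\mathcal H}+D^{1/2}\big)^{1/2}.$$
Using (9.1) and Young's inequality, we conclude that
$$D'+c\|\dot y\|^2_{\mathcal H}\le C(D+D^3).\tag{10.4}$$
Choose $\tau$ small in terms of $R$. As long as $z$ stays in $\mathfrak B$, we then have
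$$D(t)\le2D(t')\quad(0\le t'\le t\le\tau),\qquad\int_0^t\|\dot y\|^2_{\mathcal H}\le C_R.\tag{10.5}$$

Consequently $z$ is bounded in $H^1\times H^1$. By (9.1), $\dot z=\mathcal N'(y)\dot y$ is bounded in $L^2(\mathcal H')$. Now apply Ehrling's lemma to
$$H^1\times H^1\Subset\mathcal Y\hookrightarrow\mathcal H'.$$
It provides a modulus of continuity for $t\mapsto z(t)\in\mathcal Y$ that is independent of $k$ and $y_0$. After decreasing $\tau$, the function $z$ therefore stays in the interior of $\mathfrak B$ on $[0,\tau]$.

**Step 3: passage to the limit.** By the Arzelà–Ascoli theorem, a subsequence of $z_k$ converges in $C([0,\tau];\mathcal Y)$. Hence $y_k\to y$ in $C([0,\tau];\mathcal X)$.

By (10.3) and (10.5), the limit has the regularity (1.3), and $g_k\to\mathcal G(y)$ in $L^2(0,\tau;H^1)$. We may thus pass to the limit in (10.2) and in the energy identity. Constant test functions give the conservation of the masses.

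Finally, (10.5) implies
$$\tau D(y_k(\tau))\le2\int_0^\tau D(y_k)=2\big(E(y_k(0))-E(y_k(\tau))\big).$$
Both estimates in (9.3) now follow by weak lower semicontinuity. ∎
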